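\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\textup}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{coroA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cconj}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title{\bf Rational characters and spin characters\\ over cyclotomic integers}
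\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that every complex representation of a finite group of exponent $e$ can be written over the ring $\Z[\zeta_e]$. Knapp and Schmid reduced this to quasi-simple groups. We prove the conjecture for all quasi-simple groups of alternating type, for the double covers of the symmetric groups, and for every rational-valued irreducible character of every finite group. For rational-valued characters and for the double covers we prove more: an irreducible representation that can be written over a cyclotomic field can be written over the ring of integers of that same field.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $\chi\in\Irr(G)$. For a subring $R$ of $\mathbb C$, we say that $\chi$ is {\bf realizable over} $R$ if it is afforded by a homomorphism $G\to\GL_{\chi(1)}(R)$. Write $\zeta_N$ for a primitive $N$-th root of unity. By a theorem of Brauer, $\chi$ is realizable over $\Q(\zeta_e)$, where $e$ is the exponent of $G$. The integral form of this theorem is an old open problem.

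\begin{cconj}[Integral realization conjecture]
Every irreducible character of a finite group of exponent $e$ is realizable over $\Z[\zeta_e]$.
\end{cconj}

A representation over a number field always stabilizes a lattice over the ring of integers, but it may happen that none of its stable lattices is free. For example, the character of degree $2$ of the quaternion group of order $8$ is realizable over $\Q(\sqrt{-35})$, but not over the integers of this field. Serre \cite{Ser} analysed this phenomenon for quaternion algebras over $\Q$ and their imaginary quadratic splitting fields.

Cliff, Ritter and Weiss \cite{CRW} proved the conjecture for solvable groups. Knapp and Schmid \cite{KS} showed that it holds for all finite groups provided that it holds for all quasi-simple groups. Representations of $\operatorname{SL}_2(q)$ were then treated by Riese \cite{Rie}.

Here we settle the alternating case of the problem left by the Knapp--Schmid reduction. Two difficulties arise in this case. The character fields are quadratic fields, whose class groups are in general non-trivial, and the spin characters can have Schur index $2$ (see Turull \cite{Tur}). Both are handled by the following theorem, whose proof does not use the classification of finite simple groups.

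\begin{thmA}\label{thm:A}
Let $G$ be a normal subgroup of a finite group $E$, and let $\chi\in\Irr(G)$. Suppose that the induced character $\chi^E$ is irreducible and rational-valued. Suppose also that $\det\chi=1$ or that $G$ has a complement in $E$. Then, for every $N\geqslant1$, the character $\chi$ is realizable over $\Z[\zeta_N]$ if and only if it is realizable over $\Q(\zeta_N)$.
\end{thmA}

The case $E=G$ concerns arbitrary finite groups.

\begin{coroA}\label{cor:B}
Let $\chi$ be a rational-valued irreducible character of a finite group of exponent $e$. If $\chi$ is realizable over $\Q(\zeta_N)$, then it is realizable over $\Z[\zeta_N]$. In particular, $\chi$ is realizable over $\Z[\zeta_e]$.
\end{coroA}

The content of Corollary~\ref{cor:B} lies in the characters of Schur index $2$. The example of $\Q(\sqrt{-35})$ shows that cyclotomic fields cannot be replaced by arbitrary abelian fields.

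For $n\geqslant5$, let $\widetilde S_n$ be either of Schur's two double covers of the symmetric group $S_n$, and let $\widetilde A_n$ be the preimage in it of the alternating group $A_n$.

\begin{thmA}\label{thm:C}
Let $n\geqslant5$, and let $\chi$ be an irreducible character of $\widetilde A_n$ or of $\widetilde S_n$. If $\chi$ is realizable over $\Q(\zeta_N)$, then it is realizable over $\Z[\zeta_N]$. This applies to every such $\chi$ when $N=4\prod_{p\leqslant n}p$, the product being taken over primes.
\end{thmA}

After a separate look at the exceptional covers of $A_6$ and $A_7$, we obtain the following.

\begin{thmA}\label{thm:D}
The integral realization conjecture holds for every quasi-simple group $G$ such that $G/\mathbf Z(G)$ is an alternating group. It also holds for $\widetilde S_n$ for all $n\geqslant5$.
\end{thmA}

We do not prove the conjecture for all finite groups. Our method requires the Galois conjugates of $\chi$ to be conjugate to $\chi$ under automorphisms of $G$, and this fails for most characters of groups of Lie type.

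Playing Galois automorphisms against group automorphisms is a familiar device in Clifford theory; see for instance \cite{NSV}. We use it to make the Galois group act on the top exterior power of a suitable lattice. The lattice is then free, by the classical fact that Galois-stable ideals of cyclotomic fields are principal. (In the language of Zantema \cite{Zan}, cyclotomic fields are P\'olya fields.) A non-trivial Schur index obstructs this action, and the main work is to choose a factor set and a lattice for which the obstruction disappears.

Section~\ref{sec:prelim} collects facts about lattices. The factor set is constructed in Section~\ref{sec:factor}, and a lattice adapted to it in Section~\ref{sec:quat}. We prove Theorem~\ref{thm:A} in Section~\ref{sec:descent}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:alt}.


\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:descent} we fix $N\geqslant1$ and put
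\[
K=\Q(\zeta_N),\qquad \OO=\Z[\zeta_N],\qquad \Gamma=\Gal(K/\Q).
\]
We may and do assume that $N\not\equiv2\pmod4$, so that the primes ramified in $K$ are exactly those dividing $N$. Maps act on the left. A subscript $\pp$ denotes localization at a prime $\pp$ of $\OO$, and $v_\pp$ is the corresponding valuation. We refer to \cite{Isa} for characters and to \cite{Rei} for orders and central simple algebras.

Let $V$ be a $K$-space of finite dimension $n$. A {\bf lattice} in $V$ is a finitely generated $\OO$-submodule that spans $V$. A lattice is determined by its localizations, and finitely many of these may be changed at will. By Steinitz's theorem, a lattice $L$ is free if and only if the rank one module $\bigwedge^nL$ is free.

For lattices $L,L'$ in $V$, define the fractional ideal $[L:L']$ by
\[
\textstyle\bigwedge^nL'=[L:L']\cdot\bigwedge^nL.
\]
Then $[L:L'][L':L'']=[L:L'']$. If $L'\subseteq L$, then $v_\pp([L:L'])$ is the length of $L_\pp/L'_\pp$.

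\begin{lem}\label{lem:ambiguous}
Every $\Gamma$-stable fractional ideal of $K$ is principal.
\end{lem}
\begin{proof}
The group $\Gamma$ is transitive on the primes above a given rational prime $p$. So it suffices to show that the product of these primes is principal. If $p\nmid N$, the product is $p\OO$. Otherwise let $p^a$ be the $p$-part of $N$. The unique prime of $\Q(\zeta_{p^a})$ above $p$ is generated by $1-\zeta_{p^a}$, and it is unramified in $K$. Hence the product is $(1-\zeta_{p^a})\OO$.
\end{proof}

By a {\bf descent datum} on a one-dimensional $K$-space $D$ we mean a family of $\sigma$-semilinear bijections $\theta_\sigma\colon D\to D$, for $\sigma\in\Gamma$, such that $\theta_\sigma\theta_\tau=\theta_{\sigma\tau}$. By Hilbert's Theorem~90, some non-zero element of $D$ is fixed by every $\theta_\sigma$.

\begin{lem}\label{lem:free}
Let $L$ be a lattice in $V$. If $\bigwedge^nL$ is stable under a descent datum on $\bigwedge^nV$, then $L$ is free.
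\end{lem}
\begin{proof}
Let $\omega\neq0$ be fixed by the descent datum, and write $\bigwedge^nL=\fa\omega$. Then $\theta_\sigma(\fa\omega)=\sigma(\fa)\omega$, so $\fa$ is $\Gamma$-stable. By Lemma~\ref{lem:ambiguous} it is principal.
\end{proof}


\section{Factor sets of quaternion algebras}\label{sec:factor}

In this section and the next, $\Delta$ is a quaternion division algebra over $\Q$ that is split by $K$. Let $S$ be the set of rational primes that ramify in $\Delta$ and do not divide $N$. We identify $\Br(K/\Q)$ with $H^2(\Gamma,K^\times)$.

\begin{lem}\label{lem:cyclic}
Let $\ell$ be a prime that ramifies in $\Delta$. Then there exist a cyclic extension $M/\Q$ contained in $K$, an element $a\in\Z[1/S]^\times$, and an element $\pi\in M\cap\OO[1/S]^\times$ such that the following hold.
\begin{enumerate}
\item For a generator $\gamma$ of $\Gal(M/\Q)$, the cyclic algebra $(M/\Q,\gamma,a)$ has local invariant $1/2$ at $\ell$ and at $\infty$, and $0$ at all other places.
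\item $a^2=\mathrm N_{M/\Q}(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $\ell\mid N$. Let $M=\Q(\zeta_\ell)$ if $\ell$ is odd, and $M=\Q(\zeta_4)$ if $\ell=2$. Take $a=-1$ and $\pi=1$. At a prime other than $\ell$, the extension is unramified and $a$ is a unit, so the invariant is $0$. At $\infty$ it is $1/2$, because $M$ is imaginary and $a<0$. The invariants sum to zero, so the invariant at $\ell$ is $1/2$.

Now let $\ell\in S$. Since $K$ splits $\Delta$, its local degree at $\ell$ is even. Thus $\ell$ has even order modulo $N$, and hence modulo the $p$-part $p^k$ of $N$ for some prime $p$. We choose an imaginary cyclic field $M\subseteq\Q(\zeta_{p^k})$ of $2$-power degree in which $\ell$ has even residue degree, as follows.

If $p$ is odd, take the largest subfield of $2$-power degree. If $p^k=4$, take $\Q(\zeta_4)$. If $p=2$ and $k\geqslant3$, then $\Q(\zeta_{2^k})$ is the compositum of the imaginary cyclic fields $\Q(\zeta_4)$ and $\Q(\zeta_{2^k}-\zeta_{2^k}^{-1})$. The prime $\ell$ does not split completely in both, and we take one in which it does not.

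Let $2j$ be the residue degree of $\ell$ in $M$. As $M/\Q$ is a Galois $2$-extension in which only one finite prime ramifies, the class number $h$ of $M$ is odd \cite[Theorem~10.4]{Was}. Let $\mathfrak l$ be a prime of $M$ above $\ell$, and let $\pi$ generate $\mathfrak l^h$. Then $\pi\in\OO[1/S]^\times$. Norms from the imaginary field $M$ are positive, so $\mathrm N_{M/\Q}(\pi)=\ell^{2jh}$. Thus (2) holds with $a=-\ell^{jh}$.

As before, the invariant of $(M/\Q,\gamma,a)$ is $1/2$ at $\infty$, and is $0$ at the primes other than $\ell$ and $p$. The local extension at $\ell$ is unramified of degree $2j$. So the order of the invariant at $\ell$ is the order of $jh$ in $\Z/2j\Z$, which is $2$. Since the invariants sum to zero, the invariant at $p$ is $0$.
\end{proof}

\begin{prop}\label{prop:factor}
The class of $\Delta$ is represented by a factor set $c\colon\Gamma\times\Gamma\to\Z[1/S]^\times$ for which there is a map $b\colon\Gamma\to\OO[1/S]^\times$ satisfying
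\begin{equation}\label{eq:square}
c(\sigma,\tau)^2=b(\sigma)\,\sigma(b(\tau))\,b(\sigma\tau)^{-1}\qquad(\sigma,\tau\in\Gamma).
\end{equation}
\end{prop}
\begin{proof}
Let $\ell$ ramify in $\Delta$. Take $M,\gamma,a,\pi$ from Lemma~\ref{lem:cyclic}, and let $d=[M:\Q]$. For $0\leqslant i,k<d$, put
\[
c_\ell(\gamma^i,\gamma^k)=
\begin{cases}1&\text{if }i+k<d,\\ a&\text{if }i+k\geqslant d,\end{cases}
\qquad
b_\ell(\gamma^i)=\prod_{t=0}^{i-1}\gamma^t(\pi).
\]
Then $c_\ell$ is the standard factor set of $(M/\Q,\gamma,a)$. The expression
$b_\ell(\gamma^i)\,\gamma^i(b_\ell(\gamma^k))\,b_\ell(\gamma^{i+k})^{-1}$
equals $1$ if $i+k<d$, and equals $\mathrm N_{M/\Q}(\pi)=a^2$ otherwise. So $c_\ell$ and $b_\ell$ satisfy \eqref{eq:square} on $\Gal(M/\Q)$.

Inflate $c_\ell$ and $b_\ell$ to $\Gamma$, and let $c$ and $b$ be their products over all $\ell$. Then \eqref{eq:square} holds. The class of $c$ has the same invariant as $\Delta$ at every finite prime, and therefore also at $\infty$. Hence it is the class of $\Delta$.
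\end{proof}


\section{Lattices over quaternion orders}\label{sec:quat}

Fix $c$ and $b$ as in Proposition~\ref{prop:factor}. Let $\MM$ be a maximal order of $\Delta$. Let $X$ be the simple left module of $\Delta\otimes_\Q K$, so that $\dim_KX=2$ and $\Delta\otimes_\Q K=\End_K(X)$.

\begin{prop}\label{prop:quat}
There exist $\sigma$-semilinear bijections $t_\sigma\colon X\to X$ commuting with $\Delta$, for $\sigma\in\Gamma$, and an $\MM$-stable lattice $X_0$ in $X$, such that the following hold for all $\sigma,\tau\in\Gamma$.
\begin{enumerate}
\item $t_\sigma t_\tau=c(\sigma,\tau)\,t_{\sigma\tau}$.
\item $(t_\sigma X_0)_\pp=(X_0)_\pp$ for every prime $\pp$ that does not lie above $S$.
\item $[X_0:t_\sigma X_0]=b(\sigma)\OO$.
\end{enumerate}
\end{prop}
\begin{proof}
By the Skolem--Noether theorem, the ring automorphism $1\otimes\sigma$ of $\End_K(X)$ is conjugation by a $\sigma$-semilinear bijection $t_\sigma$, which is unique up to a scalar. It commutes with $\Delta$. The factor set of the family $(t_\sigma)$ represents the class of $\Delta$ or its inverse, depending on conventions, and these two classes coincide. After rescaling the $t_\sigma$, we therefore have (1).

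Take any $\MM$-stable lattice in $X$, and let $X_1$ be the sum of its images under all $t_\sigma$. Then $X_1$ is $\MM$-stable. It satisfies (2), because the values of $c$ are units outside $S$.

By (1) and \eqref{eq:square}, the maps $b(\sigma)^{-1}\bigwedge^2t_\sigma$ form a descent datum on $\bigwedge^2X$. Let $\omega\neq0$ be a fixed element. If $X'$ is any lattice and $\bigwedge^2X'=\fa'\omega$, then
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^2(t_\sigma X')=b(\sigma)\,\sigma(\fa')\,\omega.
\end{equation}
Write $\bigwedge^2X_1=\fa_1\omega$. The values of $b$ are units outside $S$. So (2) and \eqref{eq:wedge} show that the part $\fa_0$ of $\fa_1$ prime to $S$ is $\Gamma$-stable.

We now change $X_1$ at the primes above $S$. Let $\pp$ lie above $\ell\in S$. Since $\ell$ ramifies in $\Delta$, the order $\MM$ has a two-sided ideal $\JJ$ with $\JJ^2=\ell\MM$. For an $\MM$-stable $\OO_\pp$-lattice $U$ in $X$, we have
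\[
U\supseteq\JJ U\supseteq\ell U.
\]
Both inclusions are strict. Indeed, $\JJ U=U$ would give $\ell U=U$, while $\JJ U=\ell U$ would give $\ell U=\ell\JJ U$ and hence $U=\JJ U$. As $\ell$ is unramified in $K$, the module $U/\ell U$ has length $2$. So $\JJ U$ is an $\MM$-stable lattice of colength $1$ in $U$. It follows that replacing $(X_1)_\pp$ by $\JJ^k(X_1)_\pp$, where $k\in\Z$, adds $k$ to $v_\pp(\fa_1)$.

Make this replacement with $k=-v_\pp(\fa_1)$ at each $\pp$ above $S$. The result is an $\MM$-stable lattice $X_0$ that satisfies (2) and has $\bigwedge^2X_0=\fa_0\omega$. Since $\fa_0$ is $\Gamma$-stable, (3) follows from \eqref{eq:wedge}.
\end{proof}


\section{The descent}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume that $\chi$ is realizable over $K$. We have to find a free $G$-stable lattice in a $KG$-module affording $\chi$. Put $n=\chi(1)$, $F=\Q(\chi)\subseteq K$ and $d=[F:\Q]$. For a Galois conjugate $\chi'$ of $\chi$, let $e_{\chi'}\in KG$ be its central primitive idempotent.

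\medskip
{\it Step 1. We may assume that $E/G$ permutes the $d$ Galois conjugates of $\chi$ regularly.}

Since $\chi^E$ is irreducible, the stabilizer of $\chi$ in $E$ is $G$. Since $\chi^E$ is rational-valued, every Galois conjugate of $\chi$ lies under $\chi^E$ and is therefore $E$-conjugate to $\chi$. Let $E_0$ be the stabilizer in $E$ of the Galois orbit of $\chi$. Then $E_0/G$ acts regularly on this orbit.

The character $\chi^{E_0}$ is irreducible. It vanishes outside $G$ and restricts to the sum of the Galois conjugates of $\chi$, so it is rational-valued. If $C$ is a complement to $G$ in $E$, then $C\cap E_0$ is a complement to $G$ in $E_0$. So we may replace $E$ by $E_0$.

\medskip
{\it Step 2. Construction of a module affording $\chi$.}

Let $\psi=\chi^E$, and let $r$ be its Schur index over $\Q$. By the Brauer--Speiser theorem, a real-valued irreducible character has Schur index at most $2$ (see \cite{Yam}). Thus $r\in\{1,2\}$. Let $Y$ be the simple $\Q E$-module affording $r\psi$, and let $\Delta=\End_{\Q E}(Y)^{\rm op}$, acting on $Y$ from the right. Then $\Delta$ is a central division algebra over $\Q$ of degree $r$. It is split by $K$, because $\psi$ is realizable over $K$.

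If $r=2$, take $S,c,b,\MM,X,t_\sigma,X_0$ from Sections~\ref{sec:factor} and~\ref{sec:quat}. If $r=1$, put
\[
S=\varnothing,\quad c=1,\quad b=1,\quad \MM=\Z,\quad X=K,\quad t_\sigma=\sigma,\quad X_0=\OO.
\]
In both cases, statements (1)--(3) of Proposition~\ref{prop:quat} hold, the class of $c$ in $H^2(\Gamma,K^\times)$ has order $r$, and
\begin{equation}\label{eq:rth}
c(\sigma,\tau)^r=b(\sigma)\,\sigma(b(\tau))\,b(\sigma\tau)^{-1}.
\end{equation}
Let $W=Y\otimes_\Delta X$. Since $Y\otimes_\Q K\cong W^{\oplus r}$, the $KE$-module $W$ affords $\psi$. Hence $W=\bigoplus_{\chi'}e_{\chi'}W$, and the $KG$-module $V=e_\chi W$ affords $\chi$.

\medskip
{\it Step 3. Construction of a descent datum on $\bigwedge^nV$.}

The map $T_\sigma=1\otimes t_\sigma$ on $W$ is $\sigma$-semilinear and commutes with $E$. Consequently $T_\sigma e_\chi=e_{\sigma\chi}T_\sigma$. By Step~1 there is $x_\sigma\in E$ with $x_\sigma e_{\sigma\chi}x_\sigma^{-1}=e_\chi$. If $G$ has a complement in $E$, we choose all the $x_\sigma$ in one fixed complement.

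The map $x_\sigma T_\sigma$ commutes with $e_\chi$, so it restricts to a $\sigma$-semilinear bijection $u_\sigma$ of $V$. Put $g_{\sigma,\tau}=x_\sigma x_\tau x_{\sigma\tau}^{-1}$. On $W$ we have
\[
(x_\sigma T_\sigma)(x_\tau T_\tau)=c(\sigma,\tau)\,g_{\sigma,\tau}\,(x_{\sigma\tau}T_{\sigma\tau}).
\]
So $g_{\sigma,\tau}$ stabilizes $V$, which means that $g_{\sigma,\tau}\in G$. By hypothesis, either $\det\chi=1$, or $g_{\sigma,\tau}$ also lies in a complement to $G$ and is trivial. In both cases $g_{\sigma,\tau}$ has determinant $1$ on $V$. Therefore
\begin{equation}\label{eq:det}
\textstyle(\bigwedge^nu_\sigma)(\bigwedge^nu_\tau)=c(\sigma,\tau)^n\,\bigwedge^nu_{\sigma\tau}.
\end{equation}
Evaluating \eqref{eq:det} at a generator of $\bigwedge^nV$ shows that $c^n$ is a coboundary. Hence $m=n/r$ is an integer. By \eqref{eq:rth} and \eqref{eq:det}, the maps
\[
\textstyle\theta_\sigma=b(\sigma)^{-m}\bigwedge^nu_\sigma
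\]
form a descent datum on $\bigwedge^nV$.

\medskip
{\it Step 4. Construction of lattices in $V$.}

The centre of $\Q G$ acts on $Y$ through its simple factor with identity $\sum_{\chi'}e_{\chi'}$. This factor is isomorphic to $F$. Let $R$ be its ring of integers. Then $R\otimes_\Z K=\bigoplus_{\chi'}Ke_{\chi'}$. Since $E$ normalizes $R$, there is a full $\Z$-lattice $Y_0$ in $Y$ that is stable under $E$ and $R$ on the left and under $\MM$ on the right.

For an $\MM$-stable lattice $X'$ in $X$, let $W(X')$ be the image of $Y_0\otimes_\MM X'$ in $W$, and put
\[
L(X')=e_\chi W(X').
\]
Then $W(X')$ is an $E$-stable lattice in $W$, and $L(X')$ is a $G$-stable lattice in $V$. The localization $L(X')_\pp$ depends only on $X'_\pp$. As $x_\sigma Y_0=Y_0$ and $x_\sigma T_\sigma$ commutes with $e_\chi$, we have
\begin{equation}\label{eq:move}
u_\sigma L(X')=L(t_\sigma X').
\end{equation}

\medskip
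{\it Step 5. If $\pp$ lies above $\ell\in S$, and $X',X''$ are $\MM$-stable lattices in $X$, then}
\[
v_\pp\big([L(X'):L(X'')]\big)=m\cdot v_\pp\big([X':X'']\big).
\]

Comparing both lattices with their intersection, we may assume that $X''\subseteq X'$. The ring $\MM\otimes\Z_{(\ell)}$ is a maximal order in a division algebra over a discrete valuation ring, so its one-sided ideals are principal \cite[\S18]{Rei}. Hence $Y_0\otimes\Z_{(\ell)}$ is free over this ring, of rank
\[
\dim_\Delta Y=\frac{\dim_KW}{r}=\frac{dn}{r}=dm.
\]
It follows that the length of $W(X')_\pp/W(X'')_\pp$ is $dm$ times the length of $X'_\pp/X''_\pp$.

The prime $\ell$ is unramified in $K$, and so also in $F$. Thus the $\OO_\pp$-order $R\otimes_\Z\OO_\pp$ has unit discriminant. It is therefore the maximal order of $\bigoplus_{\chi'}Ke_{\chi'}$, and it contains every $e_{\chi'}$. As $Y_0$ is $R$-stable, we obtain
\[
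W(X')_\pp/W(X'')_\pp=\bigoplus_{\chi'}\;e_{\chi'}W(X')_\pp\big/e_{\chi'}W(X'')_\pp .
\]
The group $E$ acts $\OO_\pp$-linearly and permutes these $d$ summands transitively, so they all have the same length. The summand for $\chi$ is $L(X')_\pp/L(X'')_\pp$, and the claim follows.

\medskip
{\it Step 6. The lattice $L=L(X_0)$ is free.}

We claim that
\[
[L:u_\sigma L]=[X_0:t_\sigma X_0]^m=b(\sigma)^m\OO .
\]
At the primes above $S$, the first equality follows from \eqref{eq:move} and Step~5. At all other primes both sides are trivial, by \eqref{eq:move} and Proposition~\ref{prop:quat}(2). The second equality is Proposition~\ref{prop:quat}(3). Consequently
\[
\textstyle\theta_\sigma\big(\bigwedge^nL\big)=b(\sigma)^{-m}\bigwedge^n(u_\sigma L)=\bigwedge^nL
\]
for every $\sigma\in\Gamma$. By Lemma~\ref{lem:free}, $L$ is free. With respect to an $\OO$-basis of $L$, the action of $G$ on $V$ is given by matrices over $\OO$.
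\end{proof}

Corollary~\ref{cor:B} follows by taking $E=G$, with the trivial subgroup as complement, and applying Brauer's theorem for the last assertion.


\section{Covering groups of alternating and symmetric groups}\label{sec:alt}

Let $n\geqslant5$. Let $z$ be the central involution of $\widetilde S_n$, and let $\operatorname{sgn}$ be the linear character of $\widetilde S_n$ with kernel $\widetilde A_n$. The group $\widetilde A_n$ is perfect. An irreducible character $\xi$ of $\widetilde S_n$ is a {\bf spin character} if $\xi(z)=-\xi(1)$.

We use the following part of Schur's determination of the spin characters \cite{Sch}; see also \cite[Chapter~8]{HH}. A spin character vanishes on an element of $\widetilde A_n$ unless all cycles of the underlying permutation have odd length, and in that case its value is a rational integer. The characters of $S_n$ are rational-valued as well. Hence
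\begin{equation}\label{eq:schur}
\text{every character of $\widetilde S_n$ is rational-valued on $\widetilde A_n$.}
\end{equation}

\begin{lem}\label{lem:spin}
Let $G$ be $\widetilde A_n$ or $\widetilde S_n$, and let $\chi\in\Irr(G)$. Then the hypotheses of Theorem~\ref{thm:A} hold for some group $E$ with $|E:G|\leqslant2$.
\end{lem}
\begin{proof}
If $\chi$ is rational-valued, take $E=G$. Assume that it is not.

Let $G=\widetilde A_n$. By \eqref{eq:schur}, $\chi$ does not extend to $E=\widetilde S_n$, so $\chi^E$ is irreducible. It vanishes outside $G$, and is therefore rational-valued by \eqref{eq:schur}. Also $\det\chi=1$, because $G$ is perfect.

Let $G=\widetilde S_n$. Then $\chi$ is a spin character. By \eqref{eq:schur}, it does not vanish identically outside $\widetilde A_n$. So $\chi\neq\operatorname{sgn}\cdot\chi$, and the restriction of $\chi$ to $\widetilde A_n$ is irreducible. This restriction is rational-valued, and its only extensions are $\chi$ and $\operatorname{sgn}\cdot\chi$. These two characters therefore form the Galois orbit of $\chi$.

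Define $\alpha(g)=g$ for $g\in\widetilde A_n$, and $\alpha(g)=zg$ for $g\in G\setminus\widetilde A_n$. Then $\alpha$ is an automorphism of $G$ of order $2$, and $\chi\circ\alpha=\operatorname{sgn}\cdot\chi$. So for $E=G\rtimes\langle\alpha\rangle$ the character $\chi^E$ is irreducible and rational-valued, and $G$ has a complement in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion follows from Lemma~\ref{lem:spin} and Theorem~\ref{thm:A}.

Let $N=4\prod_{p\leqslant n}p$, and let $E$ be as in Lemma~\ref{lem:spin}. The field $\Q(\chi)$ has degree at most $2$ and is unramified at the primes greater than $n$. So it is contained in $\Q(\zeta_N)$. The division algebra attached to $\chi^E$ has degree at most $2$, and it can ramify only at $\infty$ and at the primes dividing $|E|$. At each of these places $\Q(\zeta_N)$ has even local degree. Hence $\chi^E$ is afforded by a $\Q(\zeta_N)E$-module $W$, and $e_\chi W$ affords $\chi$.
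\end{proof}

The exceptional covers have few characters, and an elementary observation is enough for them.

\begin{lem}\label{lem:small}
Let $\chi\in\Irr(G)$ have values in a field $\Q(\zeta_N)$ of class number one. Suppose that $g\in G$ has order dividing $N$, and that $\chi(g)/p$ is not an algebraic integer for any prime $p$. Then $\chi$ is realizable over $\Z[\zeta_N]$.
\end{lem}
\begin{proof}
For each $\lambda\in\Irr(\langle g\rangle)$, the character $\lambda^G$ is afforded by a representation over $\Q(\zeta_N)$. So the Schur index $s$ of $\chi$ over this field divides every multiplicity $[\chi_{\langle g\rangle},\lambda]$; see \cite[Chapter~10]{Isa}. Then $\chi(g)/s$ is an algebraic integer, and hence $s=1$. Finally, every lattice over $\Z[\zeta_N]$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $A_n$, $\widetilde A_n$ and $\widetilde S_n$, combine Brauer's theorem with Theorem~\ref{thm:C}. Here we regard the characters of $A_n$ as characters of $\widetilde A_n$.

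The remaining quasi-simple groups are $3.A_6$, $6.A_6$, $3.A_7$ and $6.A_7$. The exponent of a quotient divides that of the group, so it suffices to treat their faithful characters. The fields $\Q(\zeta_N)$ with $N\in\{15,21,24,60\}$ have class number one \cite[Theorem~11.1]{Was}. As $3.A_6$ has exponent $60$, Brauer's theorem settles this group.

For the other three groups, the following table lists the degrees of all faithful irreducible characters $\chi$, according to \cite{Atlas}. It also gives an integer $N$ with $\Q(\chi)\subseteq\Q(\zeta_N)$, and the value of $\chi$, up to sign, at an element $g$ of the indicated order.
\[
\begin{array}{c|c|c|c|c}
G&\chi(1)&N&o(g)&\pm\chi(g)\\ \hline
6.A_6&6&24&8&\sqrt2\\
6.A_6&12&15&5&(-1\pm\sqrt5)/2\\
3.A_7&6,\ 15&21&7&1\\
3.A_7&21&15&5&1\\
3.A_7&24&21&7&(-1\pm\sqrt{-7})/2\\
6.A_7&6&24&8&\sqrt2\\
6.A_7&24&21&7&(-1\pm\sqrt{-7})/2\\
6.A_7&36&21&7&1
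\end{array}
\]
In each row, $N$ divides the exponent of $G$ and the hypotheses of Lemma~\ref{lem:small} hold. So $\chi$ is realizable over $\Z[\zeta_N]\subseteq\Z[\zeta_e]$.
\end{proof}


\end{document}
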